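\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Intersection of nonlocal minimal hypersurfaces]{Intersection of nonlocal minimal hypersurfaces in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Sigma_1$ and $\Sigma_2$ be connected nonlocal $s$-minimal hypersurfaces in $\R^n$ which are not parallel hyperplanes. It is proved for all $n\geq2$ and $0<s<1$ that their distance is zero, and that $\Sigma_1+w$ meets $\Sigma_2$ for every vector $w$ outside an affine subspace of dimension $n-3$. Both statements are false for classical minimal hypersurfaces when $n\geq4$. If the two hypersurfaces are disjoint, they approach each other at a polynomial rate. As an application, the strong half-space theorem of Hoffman and Meeks is obtained in the nonlocal setting for $n=2$, and for $n=3,4$ with $s$ close to $1$.
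\end{abstract}

\maketitle

\section{introduction}

Two planes in $\R^3$ miss each other only when they are parallel. Hoffman and Meeks \cite{HM} discovered that minimal surfaces give no further examples. Their half-space theorem says that a connected properly immersed minimal surface on one side of a plane is a plane. Their strong half-space theorem says that any two disjoint, connected, properly immersed minimal surfaces are planes. A companion result, the maximum principle at infinity of Meeks and Rosenberg \cite{MR}, controls the distance between disjoint minimal surfaces when it is not attained. In $\R^n$, $n\geq4$, both half-space theorems fail, because the catenoid lies in a slab and so keeps a positive distance from a hyperplane.

Caffarelli, Roquejoffre and Savin \cite{CRS} introduced a nonlocal mean curvature depending on a parameter $s\in(0,1)$. At a boundary point $x$ of a set it weighs the complement against the set with the kernel $|x-y|^{-n-s}$, and the boundary is called $s$-minimal if the two are in balance. Cozzi and Valdinoci \cite{CoV} showed that an $s$-minimal hypersurface in a slab is a hyperplane. Recently Cozzi and Thompson \cite{CT} proved the half-space theorem for these hypersurfaces, in every dimension.

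This leaves the problem of the strong half-space theorem: must two nonflat $s$-minimal hypersurfaces intersect? The barriers of \cite{CT} are graphs over the given hyperplane, and they are not available when neither hypersurface is flat. For minimizers, Dipierro, Savin and Valdinoci \cite{DSV} proved that two distinct nested sets cannot touch. We know of no earlier result that keeps two general $s$-minimal hypersurfaces from staying a positive distance apart.

In this paper we first prove a maximum principle at infinity for all $n$ and $s$: two $s$-minimal sets at positive distance are half-spaces (Corollary \ref{infinity}). No stability, area growth or curvature bound is assumed, and the boundaries may be singular as long as they have Lebesgue measure zero. In fact, unless they are half-spaces, two disjoint $s$-minimal sets come within distance $CR^{-\gamma}$ in the ball of radius $R$, and the region between them has volume at most $CR^{n-1-\gamma}$ there, where $\gamma=\gamma(n,s)>0$ (Theorem \ref{decay}).

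From the volume bound we derive an intersection theorem (Theorem \ref{translate}). If $\Sigma_1,\Sigma_2$ are connected $s$-minimal hypersurfaces and not parallel hyperplanes, then the vectors $w$ for which $\Sigma_1+w$ misses $\Sigma_2$ lie in an affine subspace of dimension $n-3$. Thus there is no such vector in $\R^2$, and at most one in $\R^3$. We do not remove the exceptional subspace in general. We do remove it whenever minimizers are smooth and stable hypersurfaces are flat, as is known for $n=3,4$ and $s$ close to $1$ (Theorem \ref{strong}).

The idea of comparing two minimal hypersurfaces through their distance goes back to Frankel \cite{F}. In noncompact and singular settings it was used by Ilmanen \cite{I} and by Colding and Minicozzi \cite{CM}. We thicken one of the two sets by balls of slowly varying radius, as in Caffarelli's work on free boundaries \cite{Ca}, until it touches the other. Since the curvature is nonlocal, the inequality at the contact point controls the gap in a whole ball. The linear form of this effect is the weak Harnack inequality of Cabr\'e and Cozzi \cite{CC}. For the intersection theorem we also use the translation argument of Savin and Valdinoci \cite{SV}, in the quantitative form given to it by Cinti, Serra and Valdinoci \cite{CSV}.

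\section{distance}

Fix $n\geq2$ and $s\in(0,1)$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$ and $s$. Balls $B_r(x)$ are open, and $B_r=B_r(0)$. We fix a smooth function $0\leq\zeta\leq1$ which equals $1$ on $B_1$ and has compact support in $B_2$.

For a closed set $X\subset\R^n$ put
\[
H^r_X(x)=\int_{|y-x|>r}\frac{1-2\chi_X(y)}{|y-x|^{n+s}}\,dy,\qquad H_X(x)=\lim_{r\to0}H^r_X(x).
\]
Call $x\in X$ \emph{accessible} if it lies on the boundary of a ball $U$ disjoint from $X$. At such a point the limit exists in $(-\infty,\infty]$, and
\begin{equation}\label{ball}
H_X(x)=H_{\R^n\setminus U}(x)+2\int_{\R^n\setminus(U\cup X)}\frac{dy}{|y-x|^{n+s}}.
\end{equation}

\begin{definition}
A nonempty closed set $X$ is a \emph{subsolution} if $H_X\leq0$ at all its accessible points. A closed set $E$ is \emph{$s$-minimal} if $|\partial E|=0$ and both $E$ and $E^*=\overline{\R^n\setminus E}$ are subsolutions. If in addition $\partial E$ is smooth, it is called an \emph{$s$-minimal hypersurface}.
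\end{definition}

These are the usual viscosity solutions of $H_E=0$, with a boundary of measure zero. For the closure of a smooth open set the condition just says that $H_E=0$ on $\partial E$.

Density estimates are proved for minimizers in \cite{CRS}, and at points with a touching ball in \cite{CT}. We need the following version.

\begin{lemma}\label{density}
If $X$ is a subsolution, then $|X\cap B_r(x)|\geq cr^n$ for all $x\in X$ and $r>0$.
\end{lemma}

\begin{proof}
Suppose first that $x'\in X$ lies on the boundary of a ball $U$ of radius $\rho$ disjoint from $X$. The first term on the right of \eqref{ball} is $-C\rho^{-s}$, and so for $0<\varepsilon<1$
\[
|B_{\varepsilon\rho}(x')\setminus(U\cup X)|\leq C\varepsilon^{n+s}\rho^n.
\]
At least half of $B_{\varepsilon\rho}(x')$ lies outside $U$. Fixing $\varepsilon$ small, we get $|X\cap B_\rho(x')|\geq c\rho^n$.

Now let $y\in B_{r/3}(x)\setminus X$ and $\rho=\dist(y,X)$. The ball $B_{2\rho}(y)$ lies in $B_r(x)$, and by the first step $X$ fills a fixed fraction of it. Vitali's covering lemma gives $|B_{r/3}(x)\setminus X|\leq C|X\cap B_r(x)|$, and the lemma follows.
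\end{proof}

We will use the improvement of flatness theorem of \cite[Section 6]{CRS}, which holds for viscosity solutions \cite{Mo}. It provides $\sigma,\alpha\in(0,1)$, depending only on $n$ and $s$, with the following property. Let $E$ be $s$-minimal with $0\in\partial E$, and suppose that for some unit vector $e$
\begin{equation}\label{flat}
\{x\cdot e\leq-\sigma R\}\cap B_R\subset E\cap B_R\subset\{x\cdot e\leq\sigma R\}.
\end{equation}
Then $\partial E\cap B_{R/2}$ is a $C^{1,\alpha}$ graph whose unit normal satisfies $|\nu(x)-\nu(y)|\leq C(|x-y|/R)^\alpha$. We say that $E$ is \emph{$\sigma$-flat in $B_R$} if \eqref{flat} holds for some $e$.

\begin{lemma}\label{blowdown}
Let $E$ and $E_j$ be $s$-minimal sets with the origin on their boundaries.\\
{\rm a)} If $\chi_{E_j}$ converges in $L^1_{\loc}$ to a nonincreasing function of $x\cdot e$, where $|e|=1$, then $E_j$ is $\sigma$-flat in $B_1$ for large $j$.\\
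{\rm b)} If $E$ is $\sigma$-flat in $B_R$ for arbitrarily large $R$, then $E$ is a half-space.
\end{lemma}

\begin{proof}
a) The limit is the characteristic function of a set $F$. By Lemma \ref{density} for $E_j$ and $E_j^*$, both $F$ and its complement have positive measure in every $B_r$. Hence $F=\{x\cdot e\leq0\}$. A point $x\in E_j\cap B_1$ with $x\cdot e\geq\sigma$ would give $|(E_j\setminus F)\cap B_2|\geq c\sigma^n$, which is impossible for large $j$. The same argument for $E_j^*$ gives the other inclusion in \eqref{flat}.

b) Let $R\to\infty$ in the estimate for $\nu$.
\end{proof}

For two disjoint subsolutions $X,Y$ we write
\[
\Omega=\R^n\setminus(X\cup Y),\qquad\delta(x)=\dist(x,Y),\qquad m(R)=\min_{X\cap\bar B_R}\delta,
\]
the last when $X$ meets $\bar B_R$. The next lemma moves $X$ into contact with $Y$ and shows that little room is left between them. The moving map must be conformal at the contact point, for otherwise the error would involve the unknown curvature of $\partial X$.

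\begin{lemma}\label{contact}
There is $a_0=a_0(n,s)>0$ with the following property. Let $X,Y$ be disjoint subsolutions, and let $\eta\geq0$ be a smooth function on $\R^n$ with $|\nabla\eta|\leq a$ and $|\nabla^2\eta|\leq a$, where $0<a\leq a_0$. Suppose that $\eta\leq\delta$ on $X$, with equality at $x_0\in X$. Put $\eta_0=\eta(x_0)$, and let $y_0=x_0+\eta_0e$ be a point of $Y$ nearest to $x_0$. Then there is a unit vector field $v$ on $\R^n$ such that $\psi(x)=x+\eta(x)v(x)$ is a diffeomorphism and\\
{\rm a)} $|D\psi-I|\leq Ca$ and $|v(x)-e|\leq a|x-x_0|/\eta_0$;\\
{\rm b)} $|\psi(X)\cap Y|=0$;\\
{\rm c)} the set $Z=\R^n\setminus(\psi(X)\cup Y)$ satisfies
\[
\int_Z\frac{dy}{|y-y_0|^{n+s}}\leq Ca.
\]
\end{lemma}

\begin{proof}
Note that $\eta_0>0$. Let $p=\nabla\eta(x_0)$. Identify a plane containing $e$ and $p$ with $\mathbb C$ so that $e=1$. Define a linear map $S$ by letting its transpose act on this plane as multiplication by $1+p$, and on the orthogonal complement as multiplication by $\lambda=|1+p|$. Then $S$ is $\lambda$ times a rotation, $\|S-I\|\leq|p|$, and $e\cdot(S-I)z=p\cdot z$ for all $z$. Therefore
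\[
Nz=(S-I)z-(p\cdot z)e
\]
is orthogonal to $e$, and $|Nz|\leq|p||z|$. With $z=x-x_0$ and $\ell=\sqrt{\eta_0/a}$ set
\[
W(x)=\zeta(z/\ell)\,\frac{Nz}{\eta_0},\qquad v=\frac{e+W}{|e+W|}.
\]
Then $|v-e|\leq|W|\leq a|z|/\eta_0$, $\psi(x_0)=y_0$ and $D\psi(x_0)=S$.

Since $\eta\geq0$ we have $|\nabla\eta|^2\leq2a\eta$. Hence $\eta\leq C\eta_0$ and $|\nabla\eta|\leq C\eta_0/\ell$ on $B_{2\ell}(x_0)$. Outside this ball $v=e$, while inside it
\[
|Dv|\leq C|p|/\eta_0\leq C/\ell,\qquad|D^2v|\leq C/\ell^2.
\]
As $|p|\leq a=\eta_0/\ell^2$, it follows that $|D\psi-I|+|D^2\psi|\leq Ca$ on $\R^n$. So $\psi$ is a diffeomorphism if $a_0$ is small, and a) holds.

If $x\in X$ and $\psi(x)\in Y$, then $\eta(x)>0$, and $\psi(x)$ lies on the boundary of the ball $B_{\eta(x)}(x)$, which is disjoint from $Y$. Thus $\psi(x)$ is an accessible point of $Y$, and in particular not a point of density one. This proves b), and shows that $H_Y(y_0)\leq0$. The function $|x-y_0|-\eta(x)$ is nonnegative on $X$ and smooth near $x_0$, where it vanishes with gradient $-e-p\neq0$. So $x_0$ is an accessible point of $X$, and $H_X(x_0)\leq0$.

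Put $\mu=\min\{|z|,1\}$. We have $|D\psi(x)-S|\leq Ca\mu$ and $|\psi(x)-y_0-Sz|\leq Ca\mu|z|$. Because $|Sz|=\lambda|z|$ and $\det S=\lambda^n$,
\[
\left|\frac{\det D\psi(x)}{|\psi(x)-y_0|^{n+s}}-\frac{\lambda^{-s}}{|z|^{n+s}}\right|\leq\frac{Ca\mu}{|z|^{n+s}}.
\]
The right side has integral at most $Ca$, since $0<s<1$. For small $r$ the sets $\psi^{-1}(B_{\lambda r}(y_0))$ and $B_r(x_0)$ differ only within the shell $\big||z|-r\big|\leq Cr^2$. A change of variables therefore gives
\[
H^{\lambda r}_{\psi(X)}(y_0)\leq\lambda^{-s}H^r_X(x_0)+Ca+Cr^{1-s}.
\]
On the other hand, b) implies
\[
H^{\lambda r}_{\psi(X)}(y_0)+H^{\lambda r}_Y(y_0)=2\int_{Z\setminus B_{\lambda r}(y_0)}\frac{dy}{|y-y_0|^{n+s}}.
\]
Letting $r\to0$ we obtain c).
\end{proof}

The first consequence is a Harnack inequality: the least thickness of $\Omega$ controls its volume.

\begin{lemma}\label{volume}
If $X,Y$ are disjoint subsolutions and $X$ meets $\bar B_R$, then
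\[
|\Omega\cap B_R|\leq CR^{n-1}m(R).
\]
\end{lemma}

\begin{proof}
By scaling let $R=1$. We may assume that $m(1)$ is small, since otherwise there is nothing to prove. As $\delta$ has a positive minimum on $X\cap\bar B_2$, the ratio $\delta/\zeta$ attains a minimum $t\in(0,m(1)]$ on $X\cap\{\zeta>0\}$. Apply Lemma \ref{contact} with $\eta=t\zeta$ and $a=Ct$. Since $y_0\in B_3$, part c) gives $|Z\cap B_1|\leq Ct$. By a),
\[
|\psi(X)\cap B_1|\leq(1+Ct)|X\cap B_{1+t}|\leq|X\cap B_1|+Ct.
\]
Hence $|\Omega\cap B_1|=|Z\cap B_1|+|\psi(X)\cap B_1|-|X\cap B_1|\leq Ct$.
\end{proof}

The second consequence is that $m$ can be nearly constant over a long range of radii only if the boundary is nearly flat.

\begin{lemma}\label{drop}
There is $\theta=\theta(n,s)\in(0,\frac14)$ with the following property. Let $X$ be $s$-minimal with $0\in\partial X$, and let $Y$ be a subsolution disjoint from $X$. If
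\[
\delta(0)\leq\theta R\qquad\text{and}\qquad m(R/\theta)\geq(1-\theta)m(R),
\]
then $X$ is $\sigma$-flat in $B_R$.
\end{lemma}

\begin{proof}
Suppose not. After scaling there are counterexamples $X_j,Y_j$ with $R=1$ and $\theta_j\to0$. We omit the index $j$ where possible. The function
\[
\varphi(x)=2\theta\zeta(x)+(1-2\theta)\zeta(2\theta x)
\]
is supported in $B_{1/\theta}$ and satisfies $|\nabla\varphi|+|\nabla^2\varphi|\leq C\theta$. It equals $1$ on $\bar B_1$, is at most $1-2\theta$ outside $B_2$, and is at least $1-2\theta$ on $B_{1/(2\theta)}$. Let $t$ be the minimum of $\delta/\varphi$ on $X\cap\{\varphi>0\}$, attained at $x_0$. Then $0<t\leq m(1)\leq\theta$, and
\[
\varphi(x_0)=\frac{\delta(x_0)}t\geq\frac{m(1/\theta)}{m(1)}\geq1-\theta.
\]
Hence $x_0\in B_2$. Apply Lemma \ref{contact} with $\eta=t\varphi$ and $a=C\theta t$, and pass to a subsequence along which the unit vectors $e_j$ of that lemma converge to some $e$. For fixed $L\geq1$ and large $j$, parts a) and c) give
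\begin{equation}\label{small}
|Z\cap B_L|\leq C_L\theta t,\qquad|\psi(x)-x-te_j|\leq C_L\theta t\quad\text{on }B_{L+1}.
\end{equation}

Let $w$ range over a compact subset of the ball $\{|w+e|<1\}$. For large $j$ and all $x\in X\cap B_{L+1}$,
\[
|\psi(x)+tw-x|\leq t\,(|e_j+w|+C_L\theta)<t(1-2\theta)\leq\eta(x)\leq\delta(x),
\]
so $\psi(x)+tw\notin Y$. Thus within $B_L$ the set $(\psi(X)+tw)\setminus\psi(X)$ is contained in $Z$. Writing $f_j=\chi_{\psi(X)}$, we get from \eqref{small}
\begin{equation}\label{oneside}
\int_{B_L}\big(f_j(y-tw)-f_j(y)\big)_+\,dy\leq C_L\theta t.
\end{equation}
The same integral without the positive part has absolute value at most $C_Lt$, because $0\leq f_j\leq1$. Therefore $\|f_j(\cdot-tw)-f_j\|_{L^1(B_L)}\leq C_Lt$. Every vector of length at most $t$ has the form $t(w-w')$ with $|w+e|,|w'+e|\leq\frac12$. Dividing a vector $h$ into such steps and enlarging $L$, we find for large $j$
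\[
\|f_j(\cdot-h)-f_j\|_{L^1(B_L)}\leq C_L(|h|+t_j)\qquad\text{for all }|h|\leq1.
\]
Since $t_j\to0$, the Kolmogorov--Riesz theorem yields a subsequence with $f_j\to f$ in $L^1_{\loc}$.

Divide \eqref{oneside} by $t$ and let $j\to\infty$. The result is that $\partial_wf\geq0$ as a distribution whenever $|w+e|<1$, and hence whenever $w\cdot e\leq0$. So $f$ is a nonincreasing function of $x\cdot e$. As $\psi_j$ tends to the identity in $C^1$, the functions $\chi_{X_j}=f_j\circ\psi_j$ also converge to $f$. By Lemma \ref{blowdown} a), $X_j$ is $\sigma$-flat in $B_1$ for large $j$, a contradiction.
\end{proof}

Iterating this lemma gives our first theorem.

\begin{theorem}\label{decay}
There is $\gamma=\gamma(n,s)>0$ with the following property. Let $X\subset\R^n$ be an $s$-minimal set and $Y$ a subsolution disjoint from $X$. Then either $X$ is a half-space, or there is a constant $K$ such that for all large $R$
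\[
\dist(X\cap\bar B_R,Y)\leq KR^{-\gamma},\qquad|B_R\setminus(X\cup Y)|\leq KR^{n-1-\gamma}.
\]
\end{theorem}

\begin{proof}
Moving the origin only affects $K$, so let $0\in\partial X$. Suppose that $X$ is not a half-space. By Lemma \ref{blowdown} b) there is $R_0\geq\delta(0)/\theta$ such that $X$ is not $\sigma$-flat in $B_R$ for any $R\geq R_0$. Lemma \ref{drop} then shows that $m(R/\theta)<(1-\theta)m(R)$ for all $R\geq R_0$. Define $\gamma$ by $\theta^\gamma=1-\theta$. Since $m$ is nonincreasing, the first inequality follows. The second follows from it by Lemma \ref{volume}.
\end{proof}

\begin{corollary}\label{infinity}
Two $s$-minimal sets in $\R^n$ at positive distance from each other are half-spaces with parallel boundaries.
\end{corollary}

\begin{proof}
Apply Theorem \ref{decay} with each of the two sets in the role of $X$.
\end{proof}

\begin{remark}
When one of the two sets is assumed to be a half-space, Corollary \ref{infinity} is the half-space theorem of \cite{CT}, which was not used in the proof.
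\end{remark}

\section{translation}

In this section we show that a disjoint pair of $s$-minimal hypersurfaces cannot remain disjoint under many translations. As in \cite{HM}, we begin by solving a Plateau problem in the region between them. Recall from \cite{CRS} the $s$-perimeter of a set $G$ in a ball $U$,
\[
P(G;U)=\mathcal L(G\cap U,\R^n\setminus G)+\mathcal L(G\setminus U,U\setminus G),
\]
where $\mathcal L(A,A')=\int_A\int_{A'}|x-y|^{-n-s}\,dy\,dx$. We need three known facts.
\begin{enumerate}
\item[(P1)] Where $G$ locally minimizes $P$, both $G$ and its complement have positive lower density at each point of the measure theoretic boundary \cite[Theorem 4.1]{CRS}. That part of the boundary therefore has measure zero.
\item[(P2)] If $G$ has an exterior tangent ball at a point $x$ of its measure theoretic boundary, and $P$ cannot be decreased by removing from $G$ a subset of some neighborhood of $x$, then $H_G(x)\leq0$ \cite[Theorem 5.1]{CRS}.
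\item[(P3)] Suppose that $P(G;B_{4R})<\infty$, and that for every smooth deformation $G_t$ of $G$ with compact support in $B_{4R}$, neither $G\cup G_t$ nor $G\cap G_t$ has smaller $s$-perimeter than $G$ for small $t$. Then $P(G;B_R)\leq CR^{n-s}$, and the classical perimeter of $G$ in $B_R$ is at most $CR^{n-1}$ \cite{CSV}.
\end{enumerate}

Let $X,Y$ be disjoint subsolutions. Call a set $G$ \emph{admissible} if $X\subset G\subset\R^n\setminus Y$ up to null sets. An admissible set is a \emph{constrained minimizer} in a ball $U$ if $P(G;U)$ is finite and least among the admissible sets that agree with $G$ outside $U$.

\begin{lemma}\label{plateau}
Let $X,Y$ be disjoint subsolutions with $|\partial X|=|\partial Y|=0$.\\
{\rm a)} There is an $s$-minimal set $G$ with $X\subset G$ and $Y\subset G^*$ which is a constrained minimizer in every ball. If $\partial X$ and $\partial Y$ are smooth, then $G=X$, or $G^*=Y$, or $\partial G\subset\Omega$.\\
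{\rm b)} If $\partial X$ and $\partial Y$ are smooth, then for each ball $U$ there is a constrained minimizer $G$ in $U$ with $\partial G\cap U\subset\Omega$.
\end{lemma}

\begin{proof}
Choose a closed set $D$ with smooth boundary which contains $X$ in its interior and is disjoint from $Y$. For each ball $U$ the direct method gives a constrained minimizer $G_U$ equal to $D$ outside $U$.

Let $G_k=G_{B_k}$. For $r<k$, comparison with $(D\cap B_r)\cup(G_k\setminus B_r)$ gives
\[
P(G_k;B_r)\leq P(D;B_r)+\mathcal L(B_r,\R^n\setminus B_r).
\]
So a subsequence converges in $L^1_{\loc}$ to an admissible set $G_\infty$. If $F$ is admissible and agrees with $G_\infty$ outside $B_r$, then comparison with $(F\cap B_r)\cup(G_k\setminus B_r)$ gives
\[
P(G_k;B_r)\leq P(F;B_r)+\mathcal L\big(B_r,(G_k\triangle G_\infty)\setminus B_r\big).
\]
The last term tends to zero by dominated convergence. By Fatou's lemma $G_\infty$ is a constrained minimizer in every ball.

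Now let $G$ be either $G_U$, or $G_\infty$ with $U=\R^n$. The measure theoretic boundary of $G$ misses the interiors of $X$ and $Y$, and by (P1) it has measure zero in $\Omega\cap U$. Hence it is a null set, and we may take $G$ to be a closed set whose topological boundary is this null set. By Lemma \ref{density}, $X\subset G$ and $Y\subset G^*$.

Let $x\in U$ be an accessible point of $G$. If $x\notin X$, then $H_G(x)\leq0$ by (P2). If $x\in X$, then $x$ is an accessible point of $X$, and $H_G(x)\leq H_X(x)\leq0$. The same argument applies to $G^*$ and $Y$. In particular $G_\infty$ is $s$-minimal.

Suppose that $\partial X$ is smooth and $x\in\partial G\cap X\cap U$. Then $x\in\partial X$, and an interior tangent ball of $X$ makes $x$ an accessible point of $G^*$. Therefore
\[
0\geq H_{G^*}(x)=-H_X(x)+2\int_{G\setminus X}\frac{dy}{|y-x|^{n+s}}.
\]
As $H_X(x)\leq0$, this forces $G=X$. Likewise $G^*=Y$ if $\partial G$ meets $Y$ in $U$. This proves a). Both $X$ and $Y$ are unbounded by Lemma \ref{density}, and so are their boundaries since $n\geq2$. Thus outside any ball $D$ differs from both $X$ and $\R^n\setminus Y$ by sets of positive measure. So neither equality can hold for $G_U$, which proves b).
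\end{proof}

\begin{theorem}\label{translate}
Let $\Sigma_1,\Sigma_2$ be connected $s$-minimal hypersurfaces in $\R^n$ which are not parallel (or equal) hyperplanes, and let
\[
T=\{w\in\R^n:(\Sigma_1+w)\cap\Sigma_2=\emptyset\}.
\]
If $n=2$ then $T$ is empty, and if $n\geq3$ then $T$ is contained in an affine subspace of dimension $n-3$.
\end{theorem}

\begin{proof}
If both are hyperplanes then $T$ is empty, so we may assume that $\Sigma_1$ is not a hyperplane. Suppose that the conclusion fails. After translations we may assume that $0\in\Sigma_1$, that $0\in T$, and that the linear span of $T$ contains a subspace $V$ of dimension $n-2$.

Each $\Sigma_i$ divides $\R^n$ into two components, whose closures are $s$-minimal sets. Let $u_i$ be $1$ on one side of $\Sigma_i$ and $-1$ on the other. If $w\in T$, then by connectedness one closed side of $\Sigma_1+w$ is disjoint from one closed side of $\Sigma_2$. Theorem \ref{decay} shows that
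\[
\|u_1(\cdot-w)\pm u_2\|_{L^1(B_R)}=o(R^{n-1})
\]
for one choice of sign. Comparing this with the case $w=0$, we obtain $\epsilon_w=\pm1$ such that
\begin{equation}\label{invariant}
\|u_1(\cdot-w)-\epsilon_wu_1\|_{L^1(B_R)}=o(R^{n-1})\qquad\text{as }R\to\infty.
\end{equation}

Let $X,Y$ be the disjoint closed sides of $\Sigma_1,\Sigma_2$, and choose $u_1=2\chi_X-1$. Put $X_j=j^{-1}X$, $Y_j=j^{-1}Y$ and $\Omega_j=j^{-1}\Omega$. Fix $\Lambda\geq1$, and let $G_j$ be the constrained minimizer for $X_j,Y_j$ in $B_{8\Lambda}$ given by Lemma \ref{plateau} b). Since $\partial G_j\cap B_{8\Lambda}\subset\Omega_j$, small compactly supported deformations of $G_j$ are admissible, and so are their unions and intersections with $G_j$. Thus (P3) applies, and the $G_j$ have uniformly bounded perimeter in $B_{2\Lambda}$. Moreover
\[
|(G_j\triangle X_j)\cap B_{2\Lambda}|\leq|\Omega_j\cap B_{2\Lambda}|\to0.
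\]
As $\Lambda$ is arbitrary, a subsequence of $X_j$ converges in $L^1_{\loc}$ to a set $F$. For each $\Lambda$ the corresponding $G_j$ converge to $F$ in $L^1(B_{2\Lambda})$.

In terms of $u^j=2\chi_{X_j}-1$, \eqref{invariant} says that $j\,[u^j(\cdot-w/j)-\epsilon_wu^j]\to0$ in $L^1_{\loc}$. Since the limit of $u^j$ takes the values $\pm1$, this implies first that $\epsilon_w=1$, and then that $\partial_w\chi_F=0$. Hence $F$ is invariant under the translations in $V$.

We claim that $\chi_F$ is monotone in the direction of every unit vector $e$. Fix $r>0$ and $\Lambda\geq4r+1$. Write $G=G_j$ and $P=P(\,\cdot\,;B_{2\Lambda})$, and let $G^t$ be the image of $G$ under $x\mapsto x+t\zeta(x/\Lambda)e$. After a change of variables, $P(G^t)$ is the double integral defining $P(G)$ with the kernel multiplied by a factor whose second derivative in $t$ is at most $C\Lambda^{-2}$ for small $t$. With (P3) this gives
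\[
P(G^t)+P(G^{-t})-2P(G)\leq Ct^2\Lambda^{-2}P(G)\leq Ct^2\Lambda^{n-2-s}.
\]
We also have the identity
\[
P(G\cup G^t)+P(G\cap G^t)+2\mathcal L(G^t\setminus G,G\setminus G^t)=P(G)+P(G^t).
\]
For small $t>0$ the sets $G\cup G^t$, $G\cap G^t$ and $G^{-t}$ are admissible, so their $s$-perimeters are at least $P(G)$. Therefore
\begin{equation}\label{product}
\mathcal L(G^t\setminus G,G\setminus G^t)\leq Ct^2\Lambda^{n-2-s}.
\end{equation}

The ball $B_{\Lambda/2}$, in which $G^t=G+te$, contains at least $c(\Lambda/r)^{n-2}$ disjoint balls $U_i$ of radius $r$ with centers in $V$. The left side of \eqref{product} is at least
\[
(2r)^{-n-s}\sum_i|(G^t\setminus G)\cap U_i|\,|(G\setminus G^t)\cap U_i|.
\]
So for some $i$ one of the two factors is at most $C_r\,t\Lambda^{-s/2}$. Let $t\to0$ and then $j\to\infty$ along sequences for which $i$ and the choice of the factor do not change. Since $F$ is invariant under $V$, we may move $U_i$ to the origin. We find, for one choice of sign,
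\[
\pm\int_F\partial_e\xi\leq C_r\Lambda^{-s/2}\qquad\text{for all }\xi\in C_c^\infty(B_r)\text{ with }0\leq\xi\leq1.
\]
Letting $\Lambda\to\infty$ and then $r\to\infty$ along sequences with a fixed sign proves the claim.

The vectors $e$ with $\partial_e\chi_F\geq0$ form a closed convex cone. By the claim this cone and its negative cover $\R^n$, so it contains a closed half-space. Thus $\chi_F$ is a monotone function of one linear coordinate. By Lemma \ref{blowdown}, $X$ is a half-space, contrary to the choice of $\Sigma_1$.
\end{proof}

\begin{remark}
Connectedness is needed in Theorem \ref{translate}. The union of the slabs $\R^{n-1}\times[2k,2k+1]$, $k\in\mathbb Z$, is $s$-minimal, because the reflection in any boundary hyperplane exchanges it with its complement. Its boundary is disjoint from all its small nonzero vertical translates.
\end{remark}

Lemma \ref{plateau} also yields a version of Corollary \ref{infinity} in which only inequalities are assumed.

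\begin{corollary}
Two subsolutions $X,Y$ at distance $d>0$ are separated by an open slab of width $d$.
\end{corollary}

\begin{proof}
For $0<t<d/2$ let $X_t,Y_t$ be the closed $t$-neighborhoods of $X,Y$. They are disjoint, and their boundaries have measure zero, being contained in positive level sets of distance functions. If $x$ is an accessible point of $X_t$, choose $x'\in X$ with $|x-x'|\leq t$. Then $X+x-x'\subset X_t$, so $x'$ is an accessible point of $X$ and $H_{X_t}(x)\leq H_X(x')\leq0$. Thus $X_t$ is a subsolution, and so is $Y_t$.

By Lemma \ref{plateau} a) there is an $s$-minimal set $G$ with $X_t\subset G$ and $Y_t\subset G^*$. It has distance at least $t$ from $Y$, so it is a half-space by Theorem \ref{decay}. The hyperplane $\partial G$ separates $X$ from $Y$ and has distance at least $t$ from both. All these hyperplanes meet a fixed segment from $X$ to $Y$, so they subconverge as $t\to d/2$.
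\end{proof}

\section{nonexistence}

Hoffman and Meeks passed from their half-space theorem to the strong one by using the flatness of stable minimal surfaces in $\R^3$. Here the same step removes the exceptional translations of Theorem \ref{translate}. It requires the following two properties of the pair $(n,s)$.
\begin{enumerate}
\item[(R)] Local minimizers of the $s$-perimeter in $\R^n$ have smooth boundary.
\item[(S)] An $s$-minimal hypersurface in $\R^n$ with nonnegative second variation under all compactly supported deformations is a hyperplane.
\end{enumerate}
For $s$ sufficiently close to $1$, (R) holds when $n\leq7$ \cite{CV}, \cite{BFV}, and (S) holds when $n=3$ \cite{CCS1}, \cite{CCS2} and when $n=4$ \cite{CDSV}.

\begin{theorem}\label{strong}
Two disjoint connected $s$-minimal hypersurfaces in $\R^n$ are parallel hyperplanes in each of the following cases:\\
{\rm a)} $n=2$ and $0<s<1$;\\
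{\rm b)} {\rm(R)} and {\rm(S)} hold, in particular if $n=3$ or $4$ and $s$ is sufficiently close to $1$.
\end{theorem}

\begin{proof}
Part a) is contained in Theorem \ref{translate}. For b), let $X,Y$ be the disjoint closed sides of the two hypersurfaces, and let $G$ be given by Lemma \ref{plateau} a). If $\partial G\subset\Omega$, then $G$ is a local minimizer and is smooth by (R). Otherwise $G=X$ or $G^*=Y$. In every case $\partial G$ is smooth, and its small compactly supported normal deformations toward at least one side are admissible.

Hence the second variation $Q(\phi)$ is nonnegative for every compactly supported smooth normal speed $\phi\geq0$. For $\phi$ supported in the interior of a compact piece $M$ of $\partial G$, the second variation formula \cite{DDW} has, up to a positive factor, the form
\[
Q(\phi)=\int_M\int_M\frac{(\phi(x)-\phi(y))^2}{|x-y|^{n+s}}+\int_Mq\,\phi^2
\]
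with $q$ locally bounded in the interior of $M$. Thus $Q(\phi)\geq Q(|\phi|)$, and $Q(|\phi|)\geq0$ by approximation. By (S), $G$ is a half-space. Now $X$ has positive distance from a translate of $G^*$, and $Y$ from a translate of $G$. Both are half-spaces by Corollary \ref{infinity}.
\end{proof}

\end{document}
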